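# Random-knot spline priors with exact minimax contraction over Besov classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belitser and Serra showed that spline priors with separated random knots adapt to Hölder smoothness, up to a logarithmic factor. We study a spline prior with unrestricted uniform knots and heavy-tailed jumps that share a random scale. It does not depend on the sample size. Its posterior contracts at the exact minimax rate $n^{-\alpha/(2\alpha+1)}$ over Besov balls $B^\alpha_{p,\infty}$, for all $0<p\le\infty$ and all $\alpha>(1/p-1/2)_+$ up to the order of the spline. This holds in white noise and, for bounded truths, in density estimation and in Gaussian, binary and Poisson regression. We also prove that the logarithm cannot be removed when the B-spline coefficients are independent with uniformly bounded densities, whatever the law of the knots.

## 1. Previous results and what is new

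**Spline and related priors.** Belitser and Serra [1] put priors on the number of knots, their positions and the B-spline coefficients. Their contraction rate is
$$(\log n/n)^{\alpha/(2\alpha+1)}(\log n)^{(1-t)/2},$$
where $t\in[0,1]$ depends on the prior. The truth must be uniformly approximable at order $\alpha$ on every mesh, as Hölder functions are. The knots must satisfy a separation condition, or an $n$-dependent substitute for it. Equispaced knots give the same rates [2], so the theorem does not exhibit the spatial adaptivity that motivates random knots.

Later results also carry logarithmic factors. These include results for compound Poisson priors [3], triangulation splines [4], heavy-tailed series [5, 6] and neural networks [7, 8]. Several of them cover spatially inhomogeneous functions.

**Rates without logarithms.** The strongest adaptive results for concrete priors that I know are the following.

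- Weighted mixtures of log-spline models with fixed knots give exact rates for Hölder densities [9, 10].
- Gao and Zhou [11] obtain exact rates over Sobolev-type balls with a block prior that does not depend on $n$. In density estimation and regression they need $\alpha>1/2$, and they truncate the prior using a known bound on the truth.
- Gao, van der Vaart and Zhou [12] obtain exact rates over the full Besov range with a wavelet prior, in the Gaussian sequence model.
- Giordano [13] obtains exact rates in density estimation over $B^\alpha_{1,1}$ with an $n$-dependent wavelet prior. In dimension one this needs $\alpha>1$, which excludes jumps.

**What is new.** Theorem 1 removes the logarithm and the knot separation from [1], and extends the result to inhomogeneous Besov classes. To my knowledge it is the first exact adaptive rate for a spline prior with continuously distributed knots. Unlike [12], it covers non-Gaussian models. In those models it goes beyond [11, 13] by allowing every $p$, discontinuous truths and low smoothness, with one prior that uses neither $n$ nor a bound on the truth.

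Theorem 3 shows that the standard priors of [1] really do lose the logarithm, so a change of prior is necessary. Theorem 4 gives a discrete variant that covers the whole abstract model class of [1] and has no upper limit on $\alpha$.

## 2. Results

### The prior

Fix an order $q\ge1$, and put $x_+^0=\mathbf 1\{x\ge0\}$. Let $\Pi$ be the law of
$$f(x)=\sum_{l=0}^{q-1}a_lx^l+\sigma\sum_{i=1}^{J}Z_i\,(x-\xi_i)_+^{q-1},\qquad x\in[0,1].\tag{1}$$
All the variables are independent. For some constants $b,b_0>0$ we assume:

- **(P1)** $b_0e^{-bj}\le\Pi(J=j)\le b_0^{-1}e^{-b_0j}$ for all $j\ge0$.
- **(P2)** The $\xi_i$ are uniform on $[0,1]$.
- **(P3)** The $a_l$ and $Z_i$ have a common density that is at least $b_0(1+|z|)^{-b}$. The density of $\sigma$ at $s>0$ is at least $b_0\min(s,1/s)^b$.

For example, take the knots from a Poisson process with gamma-distributed intensity, take $a_l,Z_i$ Cauchy, and take $\sigma$ half-Cauchy.

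### Function classes

Let $\omega_q(f,t)_p=\sup_{0<h\le t}\|\Delta_h^qf\|_{L_p[0,1-qh]}$ be the modulus of smoothness. Throughout,
$$0<p\le\infty,\qquad (1/p-1/2)_+<\alpha\le q,\tag{2}$$
and
$$\mathcal B^\alpha_p(R)=\{f:\ \|f\|_2\le R,\ \ \omega_q(f,t)_p\le Rt^\alpha\text{ for all }t>0\}.$$
For $\alpha<q$ this is a ball of $B^\alpha_{p,\infty}$. For suitable $R$, these classes contain:

- the $\alpha$-Hölder balls, with $p=\infty$;
- piecewise $\alpha$-Hölder functions with finitely many jumps, with $p=1/\alpha$;
- functions with $f^{(k-1)}$ of bounded variation, $1\le k\le q$, with $\alpha=k$ and $p=1$.

### Models

- **(D) Density estimation.** $X_1,\dots,X_n$ are i.i.d. with density $p_f=e^f/\int_0^1e^f$.
- **(R) Regression.** The pairs $(X_i,Y_i)$ are i.i.d. The density $\mu$ of $X_i$ on $[0,1]$ is bounded and bounded away from zero, and $Y_i\mid X_i\sim Q_{f(X_i)}$. Here $Q_\theta(dy)=e^{\theta y-\Lambda(\theta)}\nu(dy)$, $\theta\in\mathbb R$, is a nondegenerate exponential family. This includes Gaussian regression with known variance, logistic regression and classification, and Poisson regression.
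- **(W) White noise.** We observe $dY(x)=f(x)\,dx+n^{-1/2}dW(x)$.

In (D) and (R), $d(f,f_0)$ is the Hellinger distance $d_H(P_f,P_{f_0})$ between the laws of one observation. In (W), $d(f,f_0)=\|f-f_0\|_2$. Put $\varepsilon_n=n^{-\alpha/(2\alpha+1)}$.

**Theorem 1 (exact adaptation).** Assume (P1)–(P3). In each of the three models, for all $(\alpha,p)$ as in (2) and all $R>0$, there are $M,C<\infty$ such that
$$\sup_{f_0}\ \mathbb E_{f_0}\,\Pi\big(d(f,f_0)>M\varepsilon_n\mid\text{data}\big)\le Cn^{-1/(2\alpha+1)}.$$
In (W) the supremum is over $\mathcal B^\alpha_p(R)$. In (D) and (R) it is over those $f_0\in\mathcal B^\alpha_p(R)$ with $\|f_0\|_\infty\le R$.

Each class contains an $\alpha$-Hölder ball, so the classical minimax lower bound shows that the rate is optimal. For example, a single cubic spline prior gives $n^{-1/3}$ for functions of bounded variation and $n^{-4/9}$ for piecewise $C^4$ functions with jumps.

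Theorem 1 follows from a model-free statement, which replaces Theorem 1 of [1]. For $\tau\in\{1,\infty\}$ write $[z]_\tau=\max(-\tau,\min(z,\tau))$. An *upper $\epsilon$-net* of a class $\mathcal U$ is a set $\mathcal W$ such that each $u\in\mathcal U$ has some $w\in\mathcal W$ with $w\ge u$ and $\|w-u\|_2\le\epsilon$.

**Theorem 2 (prior mass and local entropy).** Let $f_0\in\mathcal B^\alpha_p(R)$ and let $N$ be a power of two. The following hold with constants that do not depend on $f_0$ or $N$.

(a) $\Pi\big(\|f-f_0\|_2\le CN^{-\alpha},\ \|f\|_\infty\le C(1+\|f_0\|_\infty)\big)\ge e^{-CN}$.

(b) For each $A\ge1$ there is a set $\mathcal F_N$, stable under adding constants, with $\Pi(\mathcal F_N^c)\le e^{-AN}$ and the following property. For $\eta\in(0,1)$, $\tau\in\{1,\infty\}$ and every $r\ge C_{A,\eta}N^{-\alpha}$, the class
$$\{u=[f-f_0]_\tau:\ f\in\mathcal F_N,\ \|u\|_2\le r\}$$
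has an upper $\eta r$-net with at most $\exp(C_{A,\eta}N)$ elements.

**Theorem 3 (the standard priors lose a logarithm).** Let $\Pi'$ be a prior on splines of order $q$, with an arbitrary law for the number $J$ and the positions of the simple knots. Assume at least one of the following.

(i) Given the knots, the B-spline coefficients are independent, with densities bounded by a fixed constant.

(ii) $\Pi'(J\ge j)\le Ce^{-cj\log j}$, as for a Poisson law with fixed mean.

For each $0<\alpha\le q$ there is a bounded $f_0\in\mathcal B^\alpha_\infty(R)$, for some $R$, such that for all small $\epsilon$,
$$\Pi'\big(\|[f-f_0]_1\|_2\le\epsilon\big)\le\exp\big(-c\,\epsilon^{-1/\alpha}\log(1/\epsilon)\big).\tag{3}$$
Suppose also that, for small $\epsilon$,
$$\Pi'(\|f-f_0\|_\infty\le\epsilon)\ge\exp\big(-C\epsilon^{-1/\alpha}\log(1/\epsilon)\big).\tag{4}$$
Then in (R) and (W) there is $\kappa>0$ such that
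$$\mathbb E_{f_0}\Pi'\big(d(f,f_0)\le\kappa(\log n/n)^{\alpha/(2\alpha+1)}\mid\text{data}\big)\to0.$$

Inequality (4) is the prior mass bound that [1, Theorem 1] proves for its priors. So Theorem 3 applies, for instance, to those priors with i.i.d. normal coefficients.

For an i.i.d. model write $K(f)=P_{f_0}\log(p_{f_0}/p_f)$ and $V(f)=P_{f_0}\log^2(p_{f_0}/p_f)$.

**Theorem 4 (abstract models, unlimited smoothness).** There is an explicit discrete prior $\Pi^\circ$ on splines with random order and random knots, independent of $n$, with the following property. Let $f_0$ be bounded and belong to $\mathcal B^\alpha_p(R)$ for some $q,\alpha,p,R$ satisfying (2). Consider any dominated i.i.d. model in which, for every $B$,
$$K(f)\vee V(f)\le C_B\|f-f_0\|_2^2\qquad\text{whenever }\|f\|_\infty\le B.\tag{5}$$
Then $\Pi^\circ(d_H(P_f,P_{f_0})>M\varepsilon_n\mid\text{data})\to0$ in probability for some $M$.

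## 3. Notation and standard tools

Constants $c,C$ may change from line to line. In Sections 3–6 they depend only on $q,\alpha,p,R$, the prior and the model, unless indicated otherwise. Partitions consist of half-open intervals, and we ignore the point $1$. Let $\mathcal P_q$ be the polynomials of degree less than $q$, and let $E(f,I)_p=\inf_{\pi\in\mathcal P_q}\|f-\pi\|_{L_p(I)}$.

The proofs are organised around one quantity. For an interval $I$ and a finite family $\mathcal I$ of intervals, set
$$\ell(I)=\max\Big(0,\log_2\frac1{N|I|}\Big),\qquad \operatorname{cost}_N(\mathcal I)=\sum_{I\in\mathcal I}(1+\ell(I)).$$
We show that cost $O(N)$ suffices for optimal approximation. We also show that such partitions contribute only $O(N)$, rather than $O(N\log N)$, to the negative log prior mass and to the local entropy.

We use four standard facts.

**(F1) Polynomials.** By Markov's inequality, each $\pi\in\mathcal P_q$ satisfies $|\pi|\ge\frac12\|\pi\|_{L_\infty(I)}$ on a subinterval of $I$ of length $|I|/(4q^2)$. Hence the quantities $|I|^{-1/p}\|\pi\|_{L_p(I)}$ are equivalent for different $p$. Also $\|\pi^{(l)}\|_{L_\infty(I)}\le C|I|^{-l-1/2}\|\pi\|_{L_2(I)}$.

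**(F2) Whitney's inequality, averaged form** [14, Chapters 6 and 12]. For $0<p<\infty$,
$$E(f,I)_p^p\le\frac C{|I|}\int_0^{|I|/q}\int_{\{x:\,[x,x+qh]\subset I\}}|\Delta_h^qf(x)|^p\,dx\,dh.$$

**(F3) B-splines** [15, Chapter 4]. Let $0<t_1<\dots<t_m<1$, with $t_i=0$ for $i\le0$ and $t_i=1$ for $i>m$. The B-splines $B_i$, $1-q\le i\le m$, form a basis of the splines of order $q$ with these knots. They are nonnegative, sum to one, and have supports $S_i=[t_i,t_{i+q}]$. De Boor's dual functionals [15, Theorem 4.41] satisfy
$$\lambda_i(B_k)=\delta_{ik},\qquad|\lambda_i(f)|\le C_q|S_i|^{-1/2}\|f\|_{L_2(S_i)}.$$
For $i\ge1$, the B-spline recurrence gives
$$B_i(x)=d_i(x-t_i)_+^{q-1}\ \text{ on }[0,t_{i+1}),\qquad d_i=\prod_{l=1}^{q-1}(t_{i+l}-t_i)^{-1}.$$

**(F4) Evidence bound** [16, Lemma 8.1]. Suppose $K\vee V\le\epsilon^2$ on a set $U$. With $P_{f_0}$-probability at least $1-1/(n\epsilon^2)$, the prior integral of the likelihood ratio is at least $\Pi(U)e^{-2n\epsilon^2}$. The same holds in (W) if $\|f-f_0\|_2\le\epsilon$ on $U$, by the same Jensen and Chebyshev argument.

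## 4. Prior mass: proof of Theorem 2(a)

Fix $f_0\in\mathcal B_p^\alpha(R)$ and $N$. Put
$$\epsilon=N^{-\alpha},\qquad\delta=\epsilon N^{-1/2},\qquad\sigma_0=\epsilon N^{q-1}.$$
Let $I^*$ be the concentric triple of $I$, intersected with $[0,1]$. The first lemma is a version of the adaptive partition of Birman and Solomyak [17].

**Lemma 5.** There is a partition $\mathcal I$ of $[0,1]$ into dyadic intervals of length at most $1/N$ such that:

1. $E(f_0,I^*)_2\le\delta$ for all $I\in\mathcal I$;
2. the lengths of adjacent intervals differ by a factor of at most 2;
3. $\operatorname{cost}_N(\mathcal I)\le CN$.

*Proof.* Since $\omega_q(f,t)_2\le\omega_q(f,t)_p$ for $p\ge2$, we may assume $p\le2$. Put $\gamma=\alpha+1/2-1/p>0$. Let $\mathcal D_k$ be the dyadic intervals of length $2^{-k}$. We first show that
$$\sum_{I\in\mathcal D_j}E(f_0,I^*)_2^p\le C2^{-j\gamma p}.\tag{6}$$

Let $\tilde\pi_I\in\mathcal P_q$ be a best $L_p(I^*)$ approximation of $f_0$. The triples at a given level overlap at most three times, so (F2) gives
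$$\sum_{I\in\mathcal D_k}\|f_0-\tilde\pi_I\|_{L_p(I^*)}^p\le C2^{-k\alpha p}.$$
Thus $F_k=\sum_{I\in\mathcal D_k}\tilde\pi_I\mathbf 1_I$ satisfies $\|f_0-F_k\|_p\le C2^{-k\alpha}$, and $F_k\to f_0$ almost everywhere.

Suppose $g$ is in $\mathcal P_q$ on each cell of $\mathcal D_k$, and $U$ is a union of such cells. Then (F1) and $\ell_p\subset\ell_2$ give $\|g\|_{L_2(U)}\le C2^{k(1/p-1/2)}\|g\|_{L_p(U)}$. Telescoping, for $I\in\mathcal D_j$,
$$E(f_0,I^*)_2\le C2^{j(1/p-1/2)}\|F_j-\tilde\pi_I\|_{L_p(I^*)}+C\sum_{k\ge j}2^{k(1/p-1/2)}\|F_{k+1}-F_k\|_{L_p(I^*)}.$$
View each term as a sequence indexed by $I\in\mathcal D_j$. The first has $\ell_p$ quasi-norm at most $C2^{-j\gamma}$, and the $k$th summand has quasi-norm at most $C2^{-k\gamma}$. Subadditivity of $\|\cdot\|_{\ell_p}^{\min(p,1)}$ proves (6).

Call $I$ *bad* if $E(f_0,I^*)_2>\delta$. By (6), the number of bad intervals of length $2^{-l}/N$ is at most
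$$C\delta^{-p}(2^lN)^{-\gamma p}=CN2^{-l\gamma p}.$$
Start from the $N$ dyadic intervals of length $1/N$, and repeatedly bisect bad intervals. The count above shows that the process stops. The final partition has property 1, and its cost is at most $N+\sum_{l\ge0}2(l+2)\,CN2^{-l\gamma p}\le CN$.

For property 2, suppose $I,I'\in\mathcal I$ are adjacent and $|I'|\le|I|/4$. The parent $I''$ of $I'$ is bad, touches $I$, and has length at most $|I|/2$. Then $(I'')^*\subset I^*$, so $I$ is bad, a contradiction. ∎

Let $\pi_I\in\mathcal P_q$ be the best $L_2(I^*)$ approximation of $f_0$. Since $\#\mathcal I\le CN$,
$$g_0:=\sum_{I\in\mathcal I}\pi_I\mathbf 1_I\quad\text{satisfies}\quad\|f_0-g_0\|_2\le C\epsilon.\tag{7}$$

Let $q'$ be the power of two in $[2q,4q)$. Cut each $I\in\mathcal I$ into $q'$ equal cells, and list all cells from left to right as $D_1,\dots,D_m$. Then
$$m\ge N,\qquad N|D_i|=2^{-\ell(D_i)},\qquad\sum_{i=1}^m(1+\ell(D_i))\le CN.\tag{8}$$

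**Lemma 6.** Choose any knots $t_i$ in the middle thirds of the cells $D_i$. Put $s_0=\sum_k\lambda_k(f_0)B_k$. For $(y,z)\in[-\epsilon,\epsilon]^{q+m}$ define $s$, and its coordinates $(a,\beta)$, by
$$s=s_0+\sum_{l=0}^{q-1}y_lx^l+\sum_{i=1}^mz_iB_i=\sum_{l=0}^{q-1}a_lx^l+\sum_{i=1}^m\beta_i(x-t_i)_+^{q-1}.$$
Then:

1. $\|s-f_0\|_2\le C\epsilon$ and $\|s\|_\infty\le C(1+\|f_0\|_\infty)$;
2. $|\beta_i|\le C\sigma_02^{q\ell(D_i)}$ and $|a_l|\le e^{CN}$;
3. the affine map $(y,z)\mapsto(a,\beta)$ is lower triangular with diagonal $(1,\dots,1,d_1,\dots,d_m)$, and $d_i\ge N^{q-1}$.

*Proof.* Fix $i$, and let $I\in\mathcal I$ contain $D_i$. A neighbour of $I$ contains $q'\ge q$ cells, each of length at most $2|I|/q'\le|I|/q$. Hence $[t_{i-q},t_{i+q}]\subset I^*$, up to endpoints.

Let $T$ be either of the two knot intervals with endpoint $t_i$. Then $|D_i|/3\le|T|\le1/N$. Every $B_k$ that is nonzero on $T$ has $T\subset S_k\subset[t_{i-q},t_{i+q}]$. Since $\pi_I=\sum_k\lambda_k(\pi_I)B_k$, (F3) gives
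$$\|s_0-\pi_I\|_{L_2(T)}\le|T|^{1/2}\max_{k:\,T\subset S_k}|\lambda_k(f_0-\pi_I)|\le C\delta.$$
Also $\|s-s_0\|_\infty\le(q+1)\epsilon$ and $\epsilon|T|^{1/2}\le\delta$. Therefore
$$\|s-\pi_I\|_{L_2(T)}\le C\delta.\tag{9}$$

It follows that $\|s-f_0\|_{L_2(T)}\le C\delta$. Summing squares over the $m+1\le CN$ knot intervals gives $\|s-f_0\|_2\le C\epsilon$. By (F3), $\|s_0\|_\infty\le C\|f_0\|_\infty$. This proves part 1.

The number $(q-1)!\,\beta_i$ is the jump of $(s-\pi_I)^{(q-1)}$ at $t_i$. By (9) and (F1),
$$|\beta_i|\le C\delta|D_i|^{1/2-q}=C\sigma_0(N|D_i|)^{1/2-q}\le C\sigma_02^{q\ell(D_i)}.$$
On $[0,t_1)$ we have $s=\sum a_lx^l$, and $\|s\|_2\le C$. So (F1) and (8) give $|a_l|\le C|D_1|^{-q}\le e^{CN}$. This proves part 2.

Part 3 follows from the last formula in (F3), because $t_{i+l}-t_i\le q/(q'N)\le1/N$ for $l<q$. ∎

*Proof of Theorem 2(a).* Consider the event that $J=m$, that the middle third of each $D_i$ contains one knot, and that $\sigma\in[\sigma_0,2\sigma_0]$. By (P1)–(P3), (8) and $m!\ge(N/e)^m$, its probability is at least
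$$b_0e^{-bm}\cdot m!\prod_i\frac{|D_i|}3\cdot cN^{-C}\ \ge\ e^{-CN}\prod_i\frac{2^{-\ell(D_i)}}{3e}\ \ge\ e^{-CN}.$$

Condition on any such $J$, knots and $\sigma$. By Lemma 6(3), the splines of that lemma fill a set of volume at least $(2\epsilon)^q(2\sigma_0)^m$ in the coordinates $(a,\beta)$. By Lemma 6(2), (P3) and (8), the conditional density of $(a,\beta)$ on this set is at least
$$e^{-CN}\prod_i\big(c\,\sigma_0^{-1}2^{-bq\ell(D_i)}\big)\ge e^{-CN}\sigma_0^{-m}.$$
The powers of $\sigma_0$ cancel, so the conditional probability of the set is at least $e^{-CN}$. Lemma 6(1) completes the proof. ∎

## 5. Local entropy: proof of Theorem 2(b)

Let $\mathcal G_N(L)$ be the set of functions that are piecewise in $\mathcal P_q$ on some interval partition of cost at most $LN$. The partition need not be dyadic, and the coefficients are unrestricted. With $g_0$ from (7), define
$$\mathcal F_N=g_0+\mathcal G_N(L).$$
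This set is stable under adding constants. The next lemma replaces the knot separation condition of [1].

**Lemma 7.** For every $A\ge1$ there is $L$, independent of $N$ and $f_0$, such that $\Pi(\mathcal F_N^c)\le e^{-AN}$.

*Proof.* The function $f-g_0$ is piecewise polynomial on the partition obtained by inserting $\xi_1,\dots,\xi_J$ into $\mathcal I$. Write $\operatorname{cost}_N(\mathcal I)\le C_0N$. By (P1), choose an integer $A'$ with $\Pi(J>A'N)\le e^{-AN}/2$.

Insert $\xi_1,\dots,\xi_{A'N}$ one at a time. Step $i$ splits an interval in two. Let $U_i$ be the value of $\ell$ on the shorter part. The longer part has at least half the original length, so the cost rises by at most $2+U_i$.

Before each step there are at most $(C_0+A')N$ intervals. Hence
$$\mathbb E\big[2^{U_i/2}\mid\xi_1,\dots,\xi_{i-1}\big]\le1+2(C_0+A')N\int_0^{1/N}(Nx)^{-1/2}dx=1+4(C_0+A')=:C_1.$$
By Markov's inequality,
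$$\Pi\Big(\sum_{i\le A'N}U_i>yN\Big)\le C_1^{A'N}2^{-yN/2}\le e^{-AN}/2$$
for a large enough constant $y$. Take $L=C_0+2A'+y$. ∎

**Lemma 8.** Let $L\ge1$, $\eta\in(0,1)$ and $\tau\in\{1,\infty\}$. For every $r>0$, the class
$$\{v=[g]_\tau:\ g\in\mathcal G_N(L),\ \|v\|_2\le r\}$$
has an upper $\eta r$-net with at most $e^{CN}$ elements, where $C=C(q,L,\eta)$.

*Proof.* Take such a $v$. Let its pieces be $I_0,\dots,I_k$ from left to right, with lengths $h_i$. Put $A_i=\sup_{I_i}|v|$. By (F1), $|v|\ge A_i/2$ on a fraction $1/(4q^2)$ of $I_i$. Hence
$$\sum_ih_iA_i^2\le16q^2r^2.\tag{10}$$

*Step 1: locate the breakpoints to relative accuracy.* Let $H\ge4$ be an integer, chosen below. For $1\le i\le k$, let $\Gamma_i$ be the longest dyadic interval that contains the left endpoint of $I_i$ and has length at most $\min(h_{i-1},h_i,1/N)/H$. These intervals are disjoint, $\Gamma_i\subset I_{i-1}\cup I_i$, and
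$$\ell(\Gamma_i)\le\log_2(2H)+\ell(I_{i-1})+\ell(I_i).$$
So the family $\{\Gamma_i\}$ has cost at most $L'N$, where $L'=(2+\log_2H)L$.

There are $N2^l$ dyadic intervals of length $2^{-l}/N$. The number of possible families is therefore at most
$$4^{L'N}\prod_{\Gamma\text{ dyadic},\ |\Gamma|\le1/N}\big(1+4^{-1-\ell(\Gamma)}\big)\le4^{L'N}e^{N/2}.\tag{11}$$
This kind of multiscale count is in the spirit of Birgé and Massart [18].

*Step 2: pass to a step function.* The complement of $\bigcup\Gamma_i$ has one component in each $I_i$. Cut each component into $H$ equal parts. Together with the $\Gamma_i$, these parts form a partition into $k'\le(H+1)LN$ cells. This partition is determined by $\{\Gamma_i\}$.

Let $\bar v$ equal the supremum of $v$ on each cell. The oscillation of $v$ on $\Gamma_i$ is at most $2\max(A_{i-1},A_i)$. On $I_i$ the function $v$ has at most $q$ monotone pieces. So its oscillations on the $H$ parts are each at most $2A_i$, and they sum to at most $2qA_i$. By (10),
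$$\|\bar v-v\|_2^2\le\frac{8+4q}H\sum_ih_iA_i^2\le\frac{\eta^2r^2}4$$
once $H=H(q,\eta)$ is large enough.

*Step 3: round.* Expand $\bar v$ in the orthonormal basis of normalised cell indicators. Round each coordinate up to a multiple of $\eta r/(2\sqrt{k'})$. The result $w$ satisfies $w\ge v$, $\|w-v\|_2\le\eta r$ and $\|w\|_2\le2r$.

The integer vector of multiples has $\ell_2$ norm at most $4\sqrt{k'}/\eta$, hence $\ell_1$ norm at most $4k'/\eta$. The number of such vectors is at most
$$e^{4k'/\eta}\Big(\sum_{j\in\mathbb Z}e^{-|j|}\Big)^{k'}\le(3e^{4/\eta})^{k'}.$$
Multiplying by (11) proves the lemma. ∎

*Proof of Theorem 2(b).* Take $L$ from Lemma 7, and put $e_0=|f_0-g_0|$. By (7), $\|e_0\|_2\le\eta r/4$ when $r\ge C_{A,\eta}N^{-\alpha}$ and $C_{A,\eta}$ is large.

Let $f\in\mathcal F_N$, and suppose $u=[f-f_0]_\tau$ has norm at most $r$. Then $v=[f-g_0]_\tau$ satisfies $|u-v|\le e_0$, so $\|v\|_2\le2r$. Lemma 8, applied with $(2r,\eta/4)$, provides $w\ge v$ with $\|w-v\|_2\le\eta r/2$. Then
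$$0\le w+e_0-u\le(w-v)+2e_0.$$
So the functions $w+e_0$ form the required net. ∎

## 6. Proof of Theorem 1

We follow the prior mass and testing method of [16], with local entropy in the sense of Le Cam and Birgé. Functions in $\mathcal F_N$ can be arbitrarily large, so the Hellinger and $L_2$ distances are not comparable there. Clipping and one-sided nets let us construct the tests directly.

### 6.1 Properties of the models

In (D) put $\bar f=f-\log\int e^f$. Replacing $R$ by $2R$, we may assume $f_0=\bar f_0$. In (R) put $\bar f=f$. Write $g=\bar f-f_0$, $u_f=[g]_1$ and $P_0=P_{f_0}$.

Both models satisfy (5). In (D), if $f$ is bounded by $B$, then $g$ is bounded and $\|g\|_2\le C_B\|f-f_0\|_2$. Moreover $K=\int p_{f_0}(e^g-1-g)$ and $V=\int p_{f_0}g^2$. In (R), for such $f$, the log-likelihood ratio is $g(X)\{Y-\Lambda'(f_0(X))\}+O(g(X)^2)$. Its first term is conditionally centred, with conditional variance $O(g(X)^2)$.

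**Lemma 9.** In (D) and (R) there is a function $\psi$ of one observation, with $|\psi|\le1$, and there are functions $\chi_f$ on $[0,1]$, with the following properties. Put $\varrho_f^2=\int\chi_fu_f$. For every bounded $f$ and every $w$ with $|w|\le1$:

1. $(P_f-P_0)\big(w(X)\psi\big)=\int w\chi_f$;
2. $\chi_fu_f\ge cu_f^2$ and $\chi_f\ge-C|u_f|$ pointwise;
3. $(P_f+P_0)\,w(X)^2\le C(\|w\|_2^2+\varrho_f^2)$;
4. $d(f,f_0)\le C\varrho_f$.

The constants do not depend on $f$. In (R) we also have $d(f,f_0)\ge c\|u_f\|_2$.

*Proof.* In (D) take $\psi=1$ and $\chi_f=p_{f_0}(e^g-1)$. The density $p_{f_0}$ is bounded above and below, so parts 1 and 2 are immediate. Part 3 follows from $e^gw^2\le e\,w^2+2(e^g-1)[g]_1$. Part 4 follows from
$$(e^{g/2}-1)^2=(e^g-1)\tanh(g/4)\le(e^g-1)[g]_1.$$

In (R) take $\psi=\tanh Y$. Put $G(\theta)=\int\tanh y\,Q_\theta(dy)$ and $\chi_f=\mu\cdot(G(f)-G(f_0))$. Parts 1 and 3 are immediate. We have $|G|\le1$, and $G'(\theta)=\operatorname{Cov}_\theta(Y,\tanh Y)$ is positive and continuous. Hence, for $|\theta_0|\le R$ and all $\theta\ne\theta_0$,
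$$c\le\frac{G(\theta)-G(\theta_0)}{[\theta-\theta_0]_1}\le C.$$
This gives part 2.

The squared Hellinger distance is at most 2 and at most the Kullback–Leibler divergence. So $d_H^2(Q_\theta,Q_{\theta_0})\le C[\theta-\theta_0]_1^2$, which gives part 4. The last claim follows from $|G(\theta)-G(\theta_0)|\le2d_H(Q_\theta,Q_{\theta_0})$. ∎

In (W) put $u_f=\chi_f=f-f_0$ and $\varrho_f=\|f-f_0\|_2$. Then parts 2 and 4 hold trivially. We use $\tau=\infty$ in (W) and $\tau=1$ otherwise.

### 6.2 The denominator

Let $N$ be the power of two with $n\varepsilon_n^2\le N<2n\varepsilon_n^2$. Then $N^{-\alpha}\le\varepsilon_n$. By Theorem 2(a), (5) and (F4), the integrated likelihood ratio is at least $e^{-C_2N}$ outside an event of probability $C/N$. Take $\mathcal F_N$ from Theorem 2(b) with $A=C_2+1$.

### 6.3 Tests

For $r\ge M\varepsilon_n$ consider the shell
$$\mathcal S_r=\{f\in\mathcal F_N:\ r<\varrho_f\le2r\}.$$
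For $f\in\mathcal S_r$ we have $\bar f\in\mathcal F_N$. By Lemma 9(2), $\|u_f\|_2\le C_3r$ for some $C_3\ge1$.

Let $\eta$ be a small constant, and let $M\ge C_{A,\eta}$. Theorem 2(b) gives an upper $\eta C_3r$-net $\mathcal W_r$ of $\{u_f:f\in\mathcal S_r\}$ with at most $e^{C_{A,\eta}N}$ elements. After clipping its elements and discarding unused ones, we may assume that $|w|\le\tau$ and $\|w\|_2\le2C_3r$ on $\mathcal W_r$.

Let $w$ be the element assigned to $u_f$. Since $w-u_f\ge0$, Lemma 9(2) gives
$$\int w\chi_f=\varrho_f^2+\int(w-u_f)\chi_f\ge r^2-C\|u_f\|_2\|w-u_f\|_2\ge(1-C\eta C_3^2)r^2.$$
Fix $\eta$ so that the right side is at least $r^2/2$. This choice does not depend on $M$.

In (D) and (R), let $\psi_i$ be $\psi$ evaluated at the $i$th observation, and define
$$T_w=\frac1n\sum_{i=1}^nw(X_i)\psi_i-P_0\big(w(X)\psi\big).$$
In (W) define $T_w=\int w\,(dY-f_0\,dx)$. In all cases $T_w$ has mean $0$ under $f_0$ and mean $\int w\chi_f$ under $f$.

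In the i.i.d. models the summands are bounded by 1. By Lemma 9(3), they have variance at most $Cr^2$ under $f_0$ and under every $f\in\mathcal S_r$. In (W), $T_w$ is normal with variance at most $Cr^2/n$. By Bernstein's inequality or the normal tail bound, $T_w$ deviates from its mean by $r^2/4$ in a given direction with probability at most $e^{-cnr^2}$.

The test $\phi_r=\mathbf 1\{\max_{w\in\mathcal W_r}T_w>r^2/4\}$ therefore satisfies
$$\mathbb E_{f_0}\phi_r\le e^{C_{A,\eta}N-cnr^2},\qquad\sup_{f\in\mathcal S_r}\mathbb E_f(1-\phi_r)\le e^{-cnr^2}.$$

Let $\phi$ be the supremum of $\phi_r$ over $r=2^kM\varepsilon_n$, $k\ge0$. For these $r$ we have $nr^2\ge4^kM^2N/2$. So for a large enough constant $M$,
$$\mathbb E_{f_0}\phi\le e^{-N},\qquad\mathbb E_f(1-\phi)\le e^{-AN}\quad\text{for all }f\in\mathcal F_N\text{ with }\varrho_f>M\varepsilon_n.$$

### 6.4 Conclusion

By Bayes' formula and Fubini's theorem,
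$$\mathbb E_{f_0}\Pi(\varrho_f>M\varepsilon_n\mid\text{data})\le\frac CN+e^{-N}+e^{C_2N}\big(\Pi(\mathcal F_N^c)+e^{-AN}\big)\le\frac{C'}N.$$
All constants are uniform in $f_0$. Since $d(f,f_0)\le C\varrho_f$, Theorem 1 follows. ∎

## 7. Proof of Theorem 3

**Step 1: a function that is rough on every interval.** We construct $f_0\in\mathcal B^\alpha_\infty(R)$ with $\|f_0\|_\infty\le1/8$ and
$$E(f_0,T)_2\ge c|T|^{\alpha+1/2}\quad\text{for every interval }T\subset[0,1].\tag{12}$$
For $\alpha=q$ take $f_0=x^q/8$.

For $\alpha<q$ let $F(x)=\sum_{j\ge0}\lambda^{-j\alpha}\cos(\lambda^jx)$, with $\lambda$ large. Then
$$\omega_q(F,t)_\infty\le\sum_j\lambda^{-j\alpha}\min(2,\lambda^jt)^q\le Ct^\alpha.$$
By compactness, $c_0=\min_\varphi E(\cos(\cdot+\varphi),[0,1])_2$ is positive. Suppose $|T|=\lambda^{-k}$. Approximate the terms with $j<k$ by their Taylor polynomials, and bound the terms with $j>k$ by their supremum norms. This gives
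$$|T|^{-1/2}E(F,T)_2\ge\lambda^{-k\alpha}\Big(c_0-\frac1{\lambda^{q-\alpha}-1}-\frac1{\lambda^\alpha-1}\Big)\ge\frac{c_0}2|T|^\alpha.$$
Every interval $T$ contains an interval of some length $\lambda^{-k}\ge|T|/\lambda$. So $f_0=F/(8\|F\|_\infty)$ satisfies (12).

**Step 2: many knot intervals are short.** For a knot interval $T$ of $f$, put
$$U_T=|T|^{-1}\|[f-f_0]_1\|_{L_2(T)}^2.$$
If $\|f\|_{L_\infty(T)}>1/2$, then (F1) gives $U_T\ge(16q)^{-2}$. Otherwise the clipping is inactive on $T$, and (12) applies. In both cases $U_T\ge c_1|T|^{2\alpha}$.

Let $\mathcal E=\{\sum_T|T|U_T\le\epsilon^2\}$ be the event in (3). Define $h$ by $c_1h^{2\alpha}=2\epsilon^2$. On $\mathcal E$, the knot intervals of length at most $h$ have total length at least $1/2$. In particular $J+1\ge1/(2h)$, which proves (3) under (ii).

**Step 3: independent coefficients.** Assume (i), and condition on knots with the property just found. Number the knot intervals consecutively. Keeping the short intervals in one residue class modulo $q$ gives a family $\mathcal T$ of total length at least $1/(2q)$. Different intervals in $\mathcal T$ involve disjoint sets of coefficients, so the $U_T$, $T\in\mathcal T$, are independent.

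Let $\rho^2=4q\epsilon^2$, with $\epsilon$ so small that $\rho<1/(16q)$. If $U_T\le\rho^2$, then the clipping is inactive on $T$. The $q$ B-splines that are nonzero on $T$ sum to one, so one of them has $\|B_i\|_{L_2(T)}\ge|T|^{1/2}/q$. Given the other coefficients, the event $U_T\le\rho^2$ confines the coefficient of this $B_i$ to an interval of length $2q\rho$. Hence
$$\Pi'(U_T\le\rho^2\mid\text{knots})\le\zeta:=C\epsilon,$$
and we may assume $\zeta<1$.

On $\mathcal E$, the intervals with $U_T>\rho^2$ have total length at most $1/(4q)$. Therefore, on $\mathcal E$,
$$S:=\sum_{T\in\mathcal T}\frac{|T|}h\mathbf 1\{U_T\le\rho^2\}\ge\frac1{4qh}.$$
For $0\le x\le1$, convexity gives $1+\zeta(\zeta^{-x}-1)\le1+x\le e^x$. By independence, $\mathbb E[\zeta^{-S}\mid\text{knots}]\le e^{1/h}$. Markov's inequality gives $\Pi'(\mathcal E)\le e^{1/h}\zeta^{1/(4qh)}$. Since $h\asymp\epsilon^{1/\alpha}$, this proves (3).

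**Step 4: the posterior.** We compare prior masses, as in Castillo [19]. Let $r_n=(\log n/n)^{\alpha/(2\alpha+1)}$, so that $r_n^{-1/\alpha}\log(1/r_n)\asymp nr_n^2$. By (4), (5) and (F4), the integrated likelihood ratio is at least $e^{-Cnr_n^2}$ with probability tending to one. By (3) and Fubini's theorem,
$$\mathbb E_{f_0}\Pi'\big(\|[f-f_0]_1\|_2\le\kappa r_n\mid\text{data}\big)\le o(1)+\exp\big((C-c\kappa^{-1/\alpha})nr_n^2\big).$$
This tends to zero for small $\kappa$. Finally, $d(f,f_0)\ge c\|[f-f_0]_1\|_2$ in (W), and also in (R) by Lemma 9. ∎

## 8. Proof of Theorem 4

We combine Lemma 6 with the code-length idea of Barron and Cover [20]. A *code* $\omega$ consists of:

- an order $q\ge1$, a power of two $N$, and an integer $k\ge0$;
- a finite set $\mathcal C$ of dyadic intervals $D$ of length at most $1/N$, with midpoints $t_D$;
- integers $j_0,\dots,j_{q-1}$ and $(j_D)_{D\in\mathcal C}$.

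Its spline and its length are
$$f_\omega(x)=2^{-k}\Big(\sum_{l<q}j_lx^l+N^{q-1}\sum_{D\in\mathcal C}j_D(x-t_D)_+^{q-1}\Big),$$
$$|\omega|=q+N+k+\operatorname{cost}_N(\mathcal C)+\sum_l\log(1+|j_l|)+\sum_D\log(1+|j_D|).$$

Since $\sum_{j\in\mathbb Z}(1+|j|)^{-3}<2$,
$$\sum_\omega e^{-3|\omega|}\le\sum_{q,N,k}2^qe^{-3(q+N+k)}\prod_{|D|\le1/N}\big(1+2e^{-3-3\ell(D)}\big)\le\sum_{q,N,k}2^qe^{-3(q+N+k)}e^N<\infty.$$
Let $\Pi^\circ$ be the law of $f_\omega$ when $\omega$ has probability proportional to $e^{-6|\omega|}$. For every $y>0$ it follows that
$$\#\{\omega:|\omega|\le y\}\le Ce^{3y},\qquad\Pi^\circ(|\omega|>y)\le Ce^{-3y}.\tag{13}$$

Now take $N\asymp n\varepsilon_n^2$ as in Section 6.2. Apply Lemma 6 with the knots at the midpoints of the cells, and choose $k$ with $\epsilon/2<2^{-k}\le\epsilon$. By the triangular structure in Lemma 6(3), we can choose $y_0,\dots,y_{q-1},z_1,\dots,z_m\in[-\epsilon,\epsilon]$ successively so that
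$$a_l\in2^{-k}\mathbb Z,\qquad\beta_i\in2^{-k}N^{q-1}\mathbb Z.$$
The resulting spline is some $f_\omega$, and $|\omega|\le CN$ by Lemma 6(2) and (8). By Lemma 6(1) and (5), for $\bar\varepsilon_n$ equal to a large constant times $\varepsilon_n$,
$$\Pi^\circ(K\vee V\le\bar\varepsilon_n^2)\ge e^{-n\bar\varepsilon_n^2}.$$

By (13) with $y=2n\bar\varepsilon_n^2$, there is a set of $e^{O(n\bar\varepsilon_n^2)}$ splines whose complement has prior mass at most $Ce^{-6n\bar\varepsilon_n^2}$.

We apply the general contraction theorem of [16], in the form stated as Theorem 2 of [1]. It gives Hellinger contraction at rate $\bar\varepsilon_n$ under three conditions: the Kullback–Leibler neighbourhood has prior mass at least $e^{-c_3n\bar\varepsilon_n^2}$; some sieve has Hellinger entropy $O(n\bar\varepsilon_n^2)$; and the complement of the sieve has prior mass $O(e^{-(c_3+4)n\bar\varepsilon_n^2})$. All three hold with $c_3=1$. ∎
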